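# Wireless Backhaul Networks: Exact Capacity Scaling under Arbitrary Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random extended network of about $n$ base stations (BSs) with $\Psi$ antennas each, path-loss exponent $\alpha$, and arbitrary channel phases. Dhillon and Caire bounded its throughput by $O(n^{1/2+2/\alpha}\Psi^{1+1/\alpha}\log n)$ when $\alpha>4+2\log_n\Psi$. We find the best possible bound, up to a constant factor, for every $\alpha>2$ and every $\Psi$. It is $\Psi\sqrt n$ for $\alpha>4$, $\Psi\sqrt{n\log n}$ for $\alpha=4$, and $\Psi n^{3/2-\alpha/4}$ for $2<\alpha<4$. For $\alpha\le4$ we construct phases and a long hop strategy that attain the bound. For $\alpha>4$ short hops attain it under line-of-sight (LoS) propagation, with high probability for a fixed random placement of the antennas.

## I. Introduction

A wireless backhaul network is *scalable* if the rate of each source-destination pair stays bounded away from zero as the network grows. Large antenna arrays offer a way to achieve this, which raises the question of how large they must be. Dhillon and Caire [1] proved that, whatever the channel phases, the throughput satisfies
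$$T(n)=O\big(n^{1/2+2/\alpha}\,\Psi^{1+1/\alpha}\log n\big)\quad\text{if }\alpha>4+2\log_n\Psi. \tag{1}$$
They also showed that $\sqrt n$ antennas per BS suffice in LoS when rates are averaged over antenna locations. These results are far apart. At $\alpha=5$, for example, (1) requires only about $n^{1/12}$ antennas, and for $\alpha\le4$ it does not apply. In this paper we replace (1) by the optimal bound.

### A. Related Work

Multi-hop relaying with single antennas achieves throughput of order $\sqrt n$ [2], [3]. Its optimality under strong attenuation was proved in [4], and the required exponent was lowered in later work, including [5], [6]. Xie and Kumar [6] bound the transport capacity of planar networks with a minimum node separation by a multiple of the total power. Their bound holds for $\alpha>5$ with arbitrary phases, and for $\alpha>4$ with independent uniform phases.

For independent, uniform, fast-varying phases, Özgür, Lévêque and Tse [7] showed that the throughput exponent is $\max\{1/2,\,2-\alpha/2\}$. Their converse uses the randomness of the phases. Limits imposed by the wavelength are studied in [8]–[10].

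We borrow several ideas. The converse uses averaging over cuts [5], [6], strips of geometrically growing width [1], [11], and rescaling of the columns of the cut matrix [7]. The strategies use percolation highways [3], distributed MIMO with quantized observations [7], two-hop interference neutralization (see, e.g., [12]), and two-stage routing [13]. A tradeoff between beamforming gain and degrees of freedom appears, for broadcast traffic, in [14].

### B. Novelty and Main Outcomes

Define
$$g_\alpha(n)=\begin{cases}\sqrt n,&\alpha>4,\\ \sqrt{n\log n},&\alpha=4,\\ n^{3/2-\alpha/4},&2<\alpha<4.\end{cases}$$

*Optimal upper bound.* Section III shows that $T(n)=O(\Psi g_\alpha(n))$ for all phases and all $\Psi$.

*Matching long hop strategy.* For $2<\alpha\le4$, Section IV constructs phases for which this order is achieved.

*Short hops with fixed antennas.* Section V achieves $\Omega(\Psi\sqrt n)$ in LoS for every $\alpha>2$, without averaging over antenna locations. This was left open in [1, Appendix E].

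Together these results give, with high probability,
$$\sup_{\text{phases}}T(n)=\Theta\big(\Psi\,g_\alpha(n)\big)\qquad\text{for all }\alpha>2\text{ and all }\Psi=\Psi(n).$$

## II. System Model

We use the model of [1]. The $N$ BSs are the points of a Poisson process of fixed density $\lambda_{\rm b}$ in $B_n=[0,\sqrt n]^2$. BS $k$ sends to BS $\pi(k)$, where $\pi$ is a uniformly random permutation. Every BS has $\Psi=\Psi(n)\ge1$ antennas and average power at most $P$. BS $i$ receives
$$Y_i=\sum_{k\ne i}\mathbf H_{ik}X_k+Z_i,$$
where the noises $Z_i\sim\mathcal{CN}(0,\mathbf I)$ are independent.

Each entry of $\mathbf H_{ik}$ has modulus $\sqrt{l(r_{ik})}$, where $r_{ik}$ is the distance between the two BSs, $l(r)=\min\{1,r^{-\alpha}\}$, and $\alpha>2$. The phases of the entries are arbitrary, fixed in time, and known to all BSs.

Let $R(n)$ be the supremum of the rates that all pairs can achieve simultaneously. As in [7], the throughput is $T(n)=NR(n)$.

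We write w.h.p. for "with probability tending to one". The positive constants $c,C$ may change from line to line, and never depend on $n$, $\Psi$ or the phases. Logarithms are natural unless marked, $\|\cdot\|_F$ is the Frobenius norm, and $\mathbf F_k=k^{-1/2}(e^{j2\pi uv/k})_{0\le u,v<k}$ is the unitary Fourier matrix.

## III. Information Theoretic Upper Bound

Fix the locations, and number the BSs by their abscissae $u_1\le\dots\le u_N$. Suppose that rates $R_k$ from $k$ to $\pi(k)$ are achievable. The cut-set bound [15, Sec. 15.10] provides one random vector $X$, with $\mathbb E\|X_k\|^2\le P$, such that the total rate leaving every set $\mathcal S$ of BSs is at most $I(X_{\mathcal S};Y_{\mathcal S^c}\mid X_{\mathcal S^c})$. At $\alpha=4$ we will need both the conditioning and the fact that the same $X$ serves all cuts.

Take a Cholesky factorization
$$\mathbb E[XX^\dagger]+\tfrac P\Psi\mathbf I=\mathbf V\mathbf V^\dagger$$
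with $\mathbf V$ upper triangular. Then $\mathbf V$ is invertible and $\|\mathbf V\|_F^2\le2PN$.

For $\tau\in[0,\sqrt n]$ let $\mathcal S=\{k:u_k\le\tau\}$. Let $\mathbf H_\tau$ be the channel matrix from $\mathcal S$ to $\mathcal S^c$, and partition $\mathbf V$ accordingly:
$$\mathbf V=\begin{bmatrix}\mathbf V_\tau&\mathbf V'\\0&\mathbf V''\end{bmatrix}.$$
With $\mathbf A=\mathbf V'(\mathbf V'')^{-1}$ we have $[\mathbf I,-\mathbf A]\mathbf V=[\mathbf V_\tau,0]$. Hence $X_{\mathcal S}-\mathbf AX_{\mathcal S^c}$ has covariance at most $\mathbf V_\tau\mathbf V_\tau^\dagger$. Applying the Gaussian maximum entropy bound and integrating over $\tau$ gives
$$\mathcal M:=\sum_kR_k(u_{\pi(k)}-u_k)^+\le\int_0^{\sqrt n}\log\det(\mathbf I+\mathbf H_\tau\mathbf V_\tau\mathbf V_\tau^\dagger\mathbf H_\tau^\dagger)\,d\tau. \tag{2}$$

For a matrix $\mathbf B$ with singular values $\sigma_i$, put $\Gamma(\mathbf B)=\sum_i(\sigma_i-1)^+$.

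**Lemma 1.** *The function $\Gamma$ is convex, $\Gamma(\mathbf B)\le\|\mathbf B\|_F^2/4$, and for all matrices of compatible sizes*
$$\log\det(\mathbf I+\mathbf A\mathbf B\mathbf B^\dagger\mathbf A^\dagger)\le\|\mathbf A\|_F^2+2\Gamma(\mathbf B).$$

*Proof:* See Appendix A.

Say that $k\in\mathcal S$ lies in *strip* $s\ge0$ if $2^s\le1+\tau-u_k<2^{s+1}$. For a parameter $\beta>0$, let $\mathbf W_\tau$ be the diagonal matrix that gives every antenna in strip $s$ the weight $w_s>0$, where
$$w_s^2=\beta\Psi\,2^{s(1-\alpha/2)}.$$
Lemma 1 turns (2) into
$$\mathcal M\le\int\|\mathbf H_\tau\mathbf W_\tau^{-1}\|_F^2\,d\tau+\int2\Gamma(\mathbf W_\tau\mathbf V_\tau)\,d\tau. \tag{3}$$

For $z\in\mathbb Z^2$ let $N_z$ be the number of BSs in $z+[0,1)^2$, and set
$$\Lambda=\sum_zN_z^2\ \ge N,\qquad S=\sum_{s\ge0:\ 2^s\le1+\sqrt n}2^{s(2-\alpha/2)}.$$
BSs $k$ and $i$ are separated by the cut for a set of $\tau$ of length at most $r_{ik}$. For these $\tau$, the weight of the transmitter satisfies $w_s^{-2}\le(1+r_{ik})^{\alpha/2-1}/(\beta\Psi)$. Since $\|\mathbf H_{ik}\|_F^2=\Psi^2l(r_{ik})$,
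$$\int\|\mathbf H_\tau\mathbf W_\tau^{-1}\|_F^2\,d\tau\le\frac{C\Psi}\beta\sum_{z,z'}\frac{N_zN_{z'}}{(1+|z-z'|)^{\alpha/2}}\le\frac{C\Psi\Lambda S}\beta. \tag{4}$$
The last step uses $2N_zN_{z'}\le N_z^2+N_{z'}^2$, the sums being over squares that meet $B_n$.

Each BS lies in strip $s$ for a set of $\tau$ of length at most $2^s$. Therefore
$$\int2\Gamma(\mathbf W_\tau\mathbf V_\tau)\,d\tau\le\int\|\mathbf W_\tau\mathbf V_\tau\|_F^2\,d\tau\le\beta\Psi S\|\mathbf V\|_F^2. \tag{5}$$
At $\alpha=4$ the factor $S$ in (5) can be removed. Informally, the same transmit power cannot be useful at all distance scales.

**Lemma 2.** *If $\alpha=4$, then every upper triangular $\mathbf V$ satisfies*
$$\int2\Gamma(\mathbf W_\tau\mathbf V_\tau)\,d\tau\le20\,\beta\Psi\|\mathbf V\|_F^2.$$

*Proof:* See Appendix B.

Take $\beta=1$ if $\alpha\ne4$, and $\beta=\sqrt S$ if $\alpha=4$. This gives the deterministic bound
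$$\mathcal M\le C\Psi\Lambda\cdot\begin{cases}1,&\alpha>4,\\\sqrt{\log n},&\alpha=4,\\n^{1-\alpha/4},&2<\alpha<4.\end{cases} \tag{6}$$

By the law of large numbers, w.h.p. $\Lambda\le Cn$ and each vertical third of $B_n$ contains $\Theta(n)$ BSs. Given such locations, the number of pairs with source in the left third and destination in the right third is hypergeometric, with mean $\Theta(n)$ and variance $O(n)$. So w.h.p. a common rate $R$ gives $\mathcal M\ge cn^{3/2}R$. None of these events involves $\Psi$ or the phases, and we obtain our first result.

**Theorem 1 (Upper bound).** *Let $\alpha>2$. W.h.p., simultaneously for all $\Psi$ and all phases,*
$$T(n)\le C\,\Psi\,g_\alpha(n).$$

**Corollary 1.** *A rate $R(n)=\Omega(1)$ requires $\Psi=\Omega(\sqrt n)$ if $\alpha>4$, $\Psi=\Omega(\sqrt{n/\log n})$ if $\alpha=4$, and $\Psi=\Omega(n^{(\alpha-2)/4})$ if $2<\alpha<4$.*

## IV. Long Hops: Beamforming with Multiplexing

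We now show that Theorem 1 is tight for $2<\alpha\le4$. It suffices to treat $\Psi=1$. Indeed, given scalar gains $h_{ik}$, the matrices $\mathbf H_{ik}=h_{ik}\sqrt\Psi\,\mathbf F_\Psi$ have entries of the required modulus. If every receiver applies $\mathbf F_\Psi^\dagger$ and every antenna uses power $P/\Psi$, we obtain $\Psi$ independent copies of the scalar network with power $P$.

### A. A Grid inside the Random Network

Fix a large constant $c_0$, and let $K$ be the power of two with $c_0\le\sqrt n/(2K)<2c_0$. Divide $B_n$ into $2K\times2K$ square *cells*. The *representative* of a cell is the BS nearest to its center among those in the concentric square of half the side, if there is one. Distinct representatives are at least $c_0/2$ apart, and those of adjacent cells are at most $4c_0$ apart.

We need the following version of the highway construction of [3].

**Lemma 3.** *Suppose cells are declared open or closed so that every open cell has a representative, each cell is closed with probability at most $q_0=2^{-108}$, and the cells in each residue class of $\mathbb Z^2$ modulo 3 have independent states. Then w.h.p. there are distinct representatives $v(z)$, $z\in\{0,\dots,K-1\}^2$, called nodes, with the following properties.*

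1. *$|v(z)-z\sqrt n/K|\le C\log n$.*
2. *Nodes adjacent in the $K\times K$ grid are joined by paths of links between representatives of adjacent open cells. Each link lies on at most two paths.*
3. *Every BS has an access link to a node at distance between $c_0/4$ and $C\log n$. Each node serves at most $C$ BSs.*
4. *The directed links in 2) split into $O(1)$ classes, and those in 3) into $O(\log^2n)$ classes. Links in one class share no endpoint, and at each of its receivers $i$ we have $\sum_kl(r_{ik})\le C$, the sum being over its transmitters.*

*Proof:* See Appendix C.

In this section a cell is open if it has a representative. Share time among the classes, use independent Gaussian codebooks, and treat interference as noise. Whatever the phases, all grid edges then carry rate $c$, and all access links carry rate $c(\log n)^{-\alpha-2}$.

We will also use *mesh routing* [13]: in a $q\times q$ grid, any demand in which each vertex sends and receives at most $y$ can be routed with load $O(qy)$ per edge. To see this, split each flow equally over all $q^2$ intermediate vertices. Each of the two stages has demand at most $y/q^2$ per ordered pair, and row-column routing puts at most $q^3$ pairs on an edge.

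### B. Tiles as Virtual Base Stations

Let $L=1$ if $\alpha<4$, and $L=\lfloor(\log_2n)/100\rfloor$ if $\alpha=4$. This is the number of hop lengths used simultaneously. Let $t$ be the power of two with
$$t\le(LK^{\alpha-2})^{1/4}<2t, \tag{7}$$
and put
$$J=K/t,\qquad M=256^L,\qquad b=\frac t{4\sqrt M},\qquad m=b^2.$$
For large $n$, both $b$ and $J/16^L$ are integer powers of two, and
$$M\log n\le\sqrt b. \tag{8}$$
For $\alpha<4$ this holds because $M$ is constant while $t$ and $J$ grow polynomially. For $\alpha=4$ we have $M\le n^{0.08}$, $b\ge cn^{0.21}$ and $J=n^{1/4-o(1)}$.

Divide the grid into a $J\times J$ array of *tiles* of $t\times t$ nodes, and each tile into $M$ squares of side $4b$. In each such square, the $b\times b$ block at offset $(0,0)$ is a *transmit cluster*, and the one at offset $(2b,0)$ is a *receive cluster*. For a transmit cluster $A$ and a receive cluster $B$, let $\Delta_{BA}$ be the $\ell_\infty$ distance between their tiles in the array.

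**Lemma 4.** *There is a constant $c_1>0$ with the following property for large $n$. If a matrix $\mathbf G$ satisfies*
$$|G_{BA}|\le c_1m\,[t(1+\Delta_{BA})]^{-\alpha/2}\quad\text{for all }A,B, \tag{9}$$
*then there are phases, with $h_{ik}=h_{ki}$, such that $\sum_{k\in A}h_{ik}=G_{BA}$ for all $A$, $B$ and $i\in B$.*

*Proof:* See Appendix D.

These phases define a *virtual channel*. Its input $\mathbf x$ has one entry per transmit cluster, and its output $\mathbf y$ has one entry per receive cluster.

The real and imaginary parts of $x_A$ are rounded at random, without bias, to neighboring multiples of $\sqrt P$. All nodes of $A$ transmit the result $x_A+e_A$. Each node of $B$ rounds its observation in the same way to integers, and $y_B$ is the average of these $m$ values. Thus
$$\mathbf y=\mathbf G(\mathbf x+\mathbf e)+\mathbf z. \tag{10}$$
Conditionally on everything generated before it, each of $\mathbf e$ and $\mathbf z$ has independent zero-mean entries. Their variances are at most $P/2$ and $2/m$, respectively. We will ensure that
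$$\mathbb E|x_A|^2\le P/4,\qquad\mathbb E|(\mathbf G(\mathbf x+\mathbf e))_B|^2\le1. \tag{11}$$
In particular, the power constraint is met.

For $p\in\{0,\dots,t-1\}^2$, call the node at offset $p$ in a tile its *$p$-processor*. In a use of (10) of *type* $p$, the $M$ inputs of each tile start at its $p$-processor, and the $M$ outputs of the tile must be delivered there.

**Lemma 5.** *A long block of independent uses of (10), satisfying (11) and divided equally among the $t^2$ types, can be implemented with $C$ network channel uses per virtual use. The error probability vanishes as the block length grows.*

*Proof:* See Appendix E.

At a constant cost in rate, we may therefore treat each tile as one station with $M$ inputs and $M$ outputs.

### C. Choice of the Virtual Channel

For $\mu\in\{1,2,4,\dots,M/2\}$, define the $M\times\mu$ Haar matrix as follows. Its columns are supported on the $\mu$ consecutive intervals of length $M/\mu$. Each equals $\sqrt{\mu/M}$ on the first half of its interval and $-\sqrt{\mu/M}$ on the second half. The columns of all these matrices together are orthonormal.

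For each *scale* $s=1,\dots,L$, divide the tile array into *boxes* of $\rho_s\times\rho_s$ tiles, where $\rho_s=J/16^s$. A *domino* is the union of two boxes that share a side. By orientation and parity, the dominoes of one scale split into four classes $q=0,1,2,3$ of disjoint dominoes. For a domino $D$ of scale $s$ and class $q$, put
$$\mu_D=2^q16^s,\qquad k_D=2\rho_s^2\mu_D,\qquad\kappa_D=\frac M{L\mu_D}.$$
Since $\mu_D\le8\cdot16^L$, we have $\mu_D\le M/2$ and $\kappa_D\ge1$.

Let $\mathbf U_D$ be the $MJ^2\times k_D$ matrix containing one copy of the $M\times\mu_D$ Haar matrix for each tile of $D$, supported on the coordinates of that tile. We call its columns *ports*. Distinct dominoes are disjoint or have different $\mu_D$, so all ports together are orthonormal. For a small constant $\epsilon>0$, define
$$\mathbf G=\frac\epsilon{\sqrt m}\sum_D\kappa_D^{-1/2}\,\mathbf U_D\mathbf F_{k_D}\mathbf U_D^T. \tag{12}$$

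We check (9). Each row of $\mathbf U_D$ has at most one nonzero entry, and $mM=t^2/16$. So the entries of the term of $D$ in (12) have modulus at most
$$\frac{\epsilon}{\sqrt{m\kappa_Dk_D}}\cdot\frac{\mu_D}M\le\frac{64\,\epsilon m\sqrt L\,\mu_D}{t^3\rho_s}\le C\epsilon m(t\rho_s)^{-\alpha/2}.$$
The last step combines two inequalities:

- $\mu_D\rho_s^{\alpha/2-1}\le128J^{\alpha/2-1}$, because $\mu_D\rho_s\le8J$ when $\alpha=4$, and $s=1$ when $\alpha<4$;
- $\sqrt LJ^{\alpha/2-1}\le4t^{3-\alpha/2}$, by (7).

Two tiles at distance $\Delta$ share at most four dominoes of scale $s$, and none unless $2\rho_s\ge1+\Delta$. Summing the geometric series over $s$ proves (9) for small enough $\epsilon$.

Now let $\boldsymbol\xi=(\boldsymbol\xi_D)_D$ be a zero-mean vector of port symbols with covariance at most $(P/16)\mathbf I$. The tiles compute
$$\mathbf x=\sum_D\sqrt{\kappa_D}\,\mathbf U_D\boldsymbol\xi_D,\qquad\boldsymbol\eta_D=\frac{\sqrt m}\epsilon\mathbf U_D^T\mathbf y.$$
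Both operations are local, because each port is supported on one tile.

Each $x_A$ combines at most $4L$ symbols with coefficients of modulus $L^{-1/2}$, so $\mathbb E|x_A|^2\le P/4$. By orthonormality and $\kappa_D\ge1$, the covariance of $\mathbf G(\mathbf x+\mathbf e)$ is at most $(\epsilon^2P/m)\mathbf I$. Hence (11) holds for large $n$. Moreover,
$$\boldsymbol\eta_D=\mathbf F_{k_D}\boldsymbol\xi_D+\mathbf w_D,\qquad\mathbf w_D=\kappa_D^{-1/2}\mathbf F_{k_D}\mathbf U_D^T\mathbf e+\frac{\sqrt m}\epsilon\mathbf U_D^T\mathbf z. \tag{13}$$
The stacked noise $\mathbf w$ has mean zero given the input and all earlier variables. Its covariance is at most $\sigma^2\mathbf I$, where $\sigma^2=P/2+2/\epsilon^2$.

### D. Throughput

We undo the Fourier matrix in (13) by using the channel twice. In the first use, the ports send independent $\mathcal{CN}(0,P/16)$ code symbols. In the second, for an integer $\delta$, port $v\in\{0,\dots,k_D-1\}$ of $D$ sends
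$$\gamma\,e^{j2\pi\delta v/k_D}\,\eta_{D,v},\qquad\gamma^2=\frac{P/16}{P/16+\sigma^2}.$$
This input again has covariance at most $(P/16)\mathbf I$, so (13) applies to it. Note that
$$\frac1{k_D}\sum_ve^{j2\pi v(u+\delta+u')/k_D}=\mathbb 1\{u+u'+\delta\equiv0\bmod k_D\}.$$
The second output at port $u$ is therefore $\gamma\,\xi_{D,-u-\delta}$ plus noise that is uncorrelated with $\boldsymbol\xi$ and has variance at most $2\sigma^2$.

With independent Gaussian codebooks, these scalar channels are memoryless. The linear estimation bound on mutual information shows that all of them simultaneously support the constant rate $\log(1+\gamma^2P/(32\sigma^2))$.

Within each type, share time equally among $\delta=0,\dots,\max_Dk_D-1$. Every $k_D$ is a power of two, so each ordered pair of ports of $D$ obtains rate $c/k_D$. Thus, simultaneously for all dominoes, each ordered pair of tiles in a domino of scale $s$ obtains rate at least
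$$c\mu_D^2/k_D\ \ge\ cJ/(2\rho_s^3). \tag{14}$$

Consider a demand in which each tile sends and receives at most $y$. We route it using scale $s$ alone.

1. Spread each flow evenly over the tiles of its source box. The load per pair of tiles is at most $y/\rho_s^2$.
2. Apply mesh routing to the $(J/\rho_s)\times(J/\rho_s)$ grid of boxes. The load between adjacent boxes is $O(yJ\rho_s)$, and we divide it evenly among their $\rho_s^4$ pairs of tiles.
3. Collect each flow within its destination box, reversing step 1.

All loads are $O(yJ/\rho_s^3)$, so by (14) a constant $y$ is feasible. The $L$ scales together support $y=cL$.

A tile serves at most $Ct^2$ BSs, so this suffices for rate $R=cL/t^2$ per BS under any pairing. It remains to connect the BSs to the processors. Split every flow into $t^2$ equal parts, and carry part $p$ in the uses of type $p$. Within a tile, each node then sends and receives $O(R)$, both as an access point and as a processor. Mesh routing handles this with edge load $O(tR)=o(1)$. The access links also suffice, because $R$ is polynomially small in $n$.

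Finally, (7) gives $NR=\Theta(\sqrt L\,n^{3/2-\alpha/4})=\Theta(g_\alpha(n))$ w.h.p. Restoring the $\Psi$ parallel copies proves our second result.

**Theorem 2 (Long hop).** *Let $2<\alpha\le4$. W.h.p., for every $\Psi$ there are phases, chosen independently of the pairing and satisfying $\mathbf H_{ki}=\mathbf H_{ik}^T$, such that for every pairing*
$$T(n)\ge c\,\Psi\,g_\alpha(n).$$

**Remark 1 (Long versus short hops).** The long hop strategy found inefficient in [1] sends one stream from a single BS on each hop. Here, beamforming is combined with multiplexing across many BSs. The phases are designed for this purpose, and we do not claim that they occur in a physical deployment.

## V. Short Hops in LoS: Fixed Antenna Locations

We turn to the LoS model of [1]. The antennas of each BS are independent and uniform in a square of fixed area $a$ centered at the BS, and the wavelength is $1/\Psi$. A link of length $r$ has matrix $\mathbf H=\sqrt{l(r)}\,\boldsymbol\Theta$, where $\Theta_{uv}=e^{-j2\pi\Psi d_{uv}}$ and $d_{uv}$ is the distance between the two antennas.

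Let $\nu$ be the number of eigenvalues of $\boldsymbol\Theta\boldsymbol\Theta^\dagger$ that are at least $\Psi/2$. It is the same for both directions of the link. The next lemma follows the moment and concentration method of [9], [10], in a form that loses no logarithmic factor.

**Lemma 6.** *Let $r\ge r_0:=\max\{1,8\sqrt a\}$. For every $\zeta>0$,*
$$\mathbb P(\nu<\zeta\Psi)\le C\zeta r^2,\qquad\mathbb P(\nu<c\Psi/r^2)\le e^{-c\Psi/r^4}.$$

*Proof:* See Appendix F.

The approach proposed in [1, Appendix E] needs a conjectured bound on the largest eigenvalue of the interference covariance. We show that its trace is enough.

Activate one class of links from Lemma 3, with independent $\mathcal{CN}(0,\frac P\Psi\mathbf I)$ inputs. For any antenna locations, the noise-plus-interference covariance $\mathbf R$ at receiver $i$ satisfies
$$\operatorname{Tr}\mathbf R\le\Psi\Big(1+P\sum_kl(r_{ik})\Big)\le C_1\Psi.$$
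Suppose the desired link has $\nu\ge\zeta\Psi$. At most $\zeta\Psi/2$ eigenvalues of $\mathbf R$ exceed $2C_1/\zeta$. So there is a subspace of dimension at least $\zeta\Psi/2$ on which, as quadratic forms, $\mathbf R\le(2C_1/\zeta)\mathbf I$ and $\frac P\Psi\mathbf H\mathbf H^\dagger\ge\frac12Pl(r)\mathbf I$. By the Courant–Fischer theorem, the link achieves
$$\log\det\Big(\mathbf I+\frac P\Psi\mathbf R^{-1}\mathbf H\mathbf H^\dagger\Big)\ge\frac{\zeta\Psi}2\log\Big(1+\frac{\zeta Pl(r)}{4C_1}\Big). \tag{15}$$

Now declare a cell open if it has a representative whose links to all existing representatives of adjacent cells have $\nu\ge\zeta\Psi$. Choose $c_0\ge4r_0$ large, and then the constant $\zeta$ small. By Lemma 6, a cell is closed with probability at most $q_0$. Its state depends only on the BSs in it and in its neighbors, so Lemma 3 applies.

By (15), every grid edge carries rate $c\Psi$. Mesh routing then supports rate $c\Psi/K$ for every pair. For the access links there are two cases.

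- If $\Psi\le n^{1/4}$, one antenna at each end gives rate $c(\log n)^{-\alpha-2}$.
- If $\Psi>n^{1/4}$, Lemma 6 and a union bound show that w.h.p. all links of length between $r_0$ and $C\log n$ have $\nu\ge c\Psi/\log^2n$. By (15), every access link then carries rate $c\Psi(\log n)^{-\alpha-6}$ after time sharing.

In both cases the access rate exceeds $\Psi/K$ for large $n$. This proves our third result.

**Theorem 3 (Short hop).** *In the LoS model, for every $\alpha>2$ and every sequence $\Psi(n)$, we have $T(n)\ge c\Psi\sqrt n$ w.h.p. over the BS and antenna locations. Hence $T(n)=\Theta(\Psi\sqrt n)$ w.h.p. if $\alpha>4$.*

**Remark 2 (Scalability).** By Theorems 2 and 3, all three antenna requirements in Corollary 1 are of the best possible order. In LoS with $\alpha>4$, order $\sqrt n$ antennas per BS are both necessary and sufficient.

## VI. Discussion

*a) Transport capacity:* Bound (6) holds for arbitrary locations and unequal rates. For $\alpha>4$ its constant does not depend on the size of the box, and a minimum separation gives $\Lambda=O(N)$. Applying (6) in the four axis directions then bounds the sum of rate-distance products by $O(\Psi N)$.

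For $\alpha\le4$ this fails. The representatives in Section IV have a minimum separation, and pairing nodes at grid distance $K/2$ gives a superlinear sum. So at fixed power per node, linear scaling under arbitrary phases holds exactly when $\alpha>4$. We do not extend the stronger statement of [6], which is linear in the total power.

*b) Role of the phases:* For $2<\alpha<4$, the exponent $3/2-\alpha/4$ is strictly larger than the random-phase exponent of [7]. The converse in [7] therefore cannot be derived from the channel magnitudes alone.

## VII. Concluding Remarks

We determined the largest throughput compatible with power-law attenuation, up to a constant factor, for all $\alpha>2$ and any number of antennas. For the particular phases of the LoS model, our bounds match only when $\alpha>4$. The exact LoS order for $2<\alpha\le4$ is not settled here.

## Appendix

### A. Proof of Lemma 1

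With singular values in decreasing order, $\Gamma(\mathbf B)=\max_{k\ge0}(\sigma_1+\dots+\sigma_k-k)$. The Ky Fan sums $\sigma_1+\dots+\sigma_k$ are norms, so $\Gamma$ is convex. The second claim follows from $(\sigma-1)^+\le\sigma^2/4$.

Let $\mathbf Q$ be obtained from $\mathbf B\mathbf B^\dagger$ by raising all eigenvalues below 1 to 1. Then $\mathbf Q\ge\mathbf B\mathbf B^\dagger$ and $\mathbf Q^{-1}\le\mathbf I$. Hence
$$\det(\mathbf I+\mathbf A\mathbf B\mathbf B^\dagger\mathbf A^\dagger)\le\det(\mathbf I+\mathbf A\mathbf Q\mathbf A^\dagger)=\det\mathbf Q\,\det(\mathbf Q^{-1}+\mathbf A^\dagger\mathbf A)\le\det\mathbf Q\cdot e^{\|\mathbf A\|_F^2}.$$
Finally, $\log\det\mathbf Q=2\sum_i(\log\sigma_i)^+\le2\Gamma(\mathbf B)$. ∎

### B. Proof of Lemma 2

Here $w_s^2=\beta\Psi2^{-s}$. Write $\mathbf W_\tau\mathbf V_\tau=\mathbf D_\tau+\mathbf O_\tau$, where $\mathbf D_\tau$ keeps the entries whose row and column lie in the same strip. By Lemma 1,
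$$2\Gamma(\mathbf W_\tau\mathbf V_\tau)\le\Gamma(2\mathbf D_\tau)+\Gamma(2\mathbf O_\tau)\le\Gamma(2\mathbf D_\tau)+\|\mathbf O_\tau\|_F^2.$$

*Off-diagonal part.* Consider a nonzero $\Psi\times\Psi$ block $\mathbf V_{ki}$ that contributes to $\mathbf O_\tau$, with $k$ in strip $s$. By triangularity, $d=u_i-u_k>0$ and $i$ lies in a lower strip. This forces
$$d<2^{s+1},\qquad2^s\le1+\tau-u_k<2^s+d.$$
The integral over $\tau$ of the squared weight of this block is thus at most $\beta\Psi\sum_{s:\,2^{s+1}>d}d\,2^{-s}\le4\beta\Psi$. Hence $\int\|\mathbf O_\tau\|_F^2\,d\tau\le4\beta\Psi\|\mathbf V\|_F^2$.

*Diagonal part.* Let $\mathbf V_{\tau,s}$ be the principal submatrix of $\mathbf V$ on strip $s$. Then $\Gamma(2\mathbf D_\tau)=\sum_s\Gamma(2w_s\mathbf V_{\tau,s})$.

Fix $s$, and let $\tau$ run through a progression of step $2^s$. The corresponding strips are disjoint. The block diagonal part of a matrix is an average of its conjugates by diagonal sign matrices. So by convexity and unitary invariance, the sum of $\Gamma(2w_s\mathbf V_{\tau,s})$ over the progression is at most $\Gamma(2w_s\mathbf V)$. Integrating over the offset of the progression gives
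$$\int\Gamma(2\mathbf D_\tau)\,d\tau\le\sum_{s\ge0}2^s\,\Gamma(2w_s\mathbf V).$$
For a singular value $\sigma$ of $\mathbf V$, put $y=4\beta\Psi\sigma^2$. Its contribution to the right side is
$$\sum_{s\ge0}2^s\big(\sqrt{y2^{-s}}-1\big)^+\le\sum_{s:\,2^s<y}\sqrt{y2^s}\le4y.$$
The diagonal part therefore contributes at most $16\beta\Psi\|\mathbf V\|_F^2$. ∎

### C. Proof of Lemma 3

Let $h$ be the power of two in $[\log_2n,2\log_2n)$. Divide the cells into horizontal slabs of $h$ rows.

Suppose a slab has fewer than $h/2$ disjoint open left-right crossings. By Menger's theorem and planar duality, some self-avoiding bottom-top path, with diagonal steps allowed, contains fewer than $h/2$ open cells. At least $h/2$ of its first $h$ cells are then closed, and at least $h/18$ of these lie in one residue class. This has probability at most
$$2K\cdot8^h\cdot2^h\cdot q_0^{h/18}=2K\,4^{-h}\le2K/n^2.$$
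So w.h.p. every horizontal slab, and likewise every vertical slab, has $h/2$ disjoint open crossings. This gives $K$ disjoint self-avoiding horizontal paths, numbered from the bottom, and $K$ vertical ones, numbered from the left.

Let $v(z_1,z_2)$ be the representative of the first cell where horizontal path $z_2$, traversed from the left, meets vertical path $z_1$. These nodes are distinct. Each lies in the intersection of the two corresponding slabs, which gives 1).

The nodes occur in order along each horizontal path, because each vertical path separates the later ones from the left side. They also occur in order along each vertical path. Indeed, the initial segments of the horizontal paths are disjoint arcs crossing the region to its left, so they end in the order in which they start. The segments between consecutive nodes give 2).

Each intersection of a horizontal and a vertical slab is a block containing $h^2/4$ nodes. By the Poisson Chernoff bound, w.h.p. every block contains at most $Ch^2$ BSs. At most one node is closer than $c_0/4$ to a given BS. Assign the BSs one at a time to a least loaded node of their block, excluding that node. This gives 3).

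For 4), classify the links in 2) by direction and parity, and schedule the links in 3) one per block at a time. In both cases each cell contains at most one transmitter. The sum of path losses is then bounded, since $\alpha>2$. ∎

### D. Proof of Lemma 4

Fix $A$ and $i\in B$. In grid coordinates, $A$ has diameter at most $2b$ and is at distance at least $b$ from $i$. Since $b/\log n\to\infty$, property 1) of Lemma 3 shows that the $m$ numbers $\sqrt{l(r_{ik})}$, $k\in A$, are within a constant factor of each other. It also shows that each is at least $c_1[t(1+\Delta_{BA})]^{-\alpha/2}$ for a suitable $c_1$.

For large $n$, none of these numbers exceeds the sum of the others. By (9), $|G_{BA}|$ does not exceed their total. These $m+1$ lengths are therefore the sides of a closed, possibly degenerate, polygon in $\mathbb C$. Rotating it gives $\sum_{k\in A}h_{ik}=G_{BA}$.

No node belongs to both a transmit and a receive cluster. Different pairs $(i,A)$ thus involve different unordered pairs of nodes. We may choose their phases separately and put $h_{ki}=h_{ik}$. All remaining phases are set to zero. ∎

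### E. Proof of Lemma 5

We use a tree whose position changes with the type, as in the recursive halving method of parallel computing. Fix $p$. For $0\le i\le\log_2t$, the *leader* of a dyadic $2^i\times2^i$ square is its unique node congruent to $p$ modulo $2^i$. At level 0 every node is a leader, and the leader of a tile is its $p$-processor.

Before transmission, the rounded inputs travel down this tree. Each leader receives those of the transmit clusters that meet its square. After reception, exact integer sums travel up. For each receive cluster meeting its square, a leader sends the sum of the rounded observations in the intersection.

Encode each Gaussian integer $w$ by a prefix code of length $O(1+\log(1+|w|))$, measuring inputs in units of $\sqrt P$. If $2^i\le b$, a level-$i$ message contains at most one integer. By (11) its second moment is $O(16^i)$, so its expected length is $O(i+1)$. If $2^i>b$, the expected length is $O(M\log n)$. By (8), it is $O(2^{i/2})$ in both cases.

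Route messages between a level-$i$ leader and its parent along a row and then a column. The route stays in the parent square, and uses only rows and columns congruent to the respective coordinate of $p$ modulo $2^i$. A given grid edge is therefore used at level $i$ for at most a fraction $2^{-i}$ of the types, and then by at most four routes.

The expected load of an edge at level $i$ is thus $O(2^{-i/2})$ per virtual use. For fixed $n$, the law of large numbers gives the same bound on the actual loads in a long block. These bounds are summable over $i$, and every grid edge carries a constant rate. ∎

### F. Proof of Lemma 6

Fix two receive antennas $x,x'$ at distance $d>0$. Put
$$\chi=\mathbb E_y\,e^{j2\pi\Psi(|y-x'|-|y-x|)},$$
where $y$ is uniform in the transmit square. Use polar coordinates $(\rho,\phi)$ about $x$, with $\phi$ measured from $x'-x$. Since $r\ge r_0$, we have $4d\le\rho\le2r$. The function $f(\phi)=|y-x'|=(\rho^2+d^2-2\rho d\cos\phi)^{1/2}$ satisfies
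$$\tfrac34\rho\le f\le\tfrac54\rho,\qquad f'=\frac{\rho d\sin\phi}f,\qquad f''=\frac{\rho d\cos\phi-(f')^2}f.$$

Where $|\sin\phi|\le1/2$, this gives $|f''|\ge d/2$. There we use van der Corput's estimate $|\int_Ie^{j\psi}|\le C(\min_I|\psi''|)^{-1/2}$, valid for smooth real $\psi$ on an interval $I$ [16, Ch. VIII]. Elsewhere $|f'|\ge2d/5$ and $|f''|\le2d$, and integration by parts gives the bound $C\min\{1,(\Psi d)^{-1}\}$.

Thus the integral of $e^{j2\pi\Psi f}$ over any arc is $O((\Psi d)^{-1/2})$. A circle meets a square in a bounded number of arcs. Integrating over $\rho$ therefore gives $|\chi|^2\le Cr^2/(\Psi d)$.

Since $x,x'$ are uniform in a square, $\mathbb E[1/d]\le C$. Each off-diagonal entry of $\boldsymbol\Theta\boldsymbol\Theta^\dagger$ thus has second moment $\Psi+\Psi(\Psi-1)\mathbb E|\chi|^2\le Cr^2\Psi$. The diagonal entries equal $\Psi$, so
$$\mathbb E\|\boldsymbol\Theta\boldsymbol\Theta^\dagger\|_F^2\le Cr^2\Psi^3.$$

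The $\Psi$ eigenvalues sum to $\Psi^2$, so those counted by $\nu$ sum to at least $\Psi^2/2$. By the Cauchy–Schwarz inequality,
$$\nu\ge\frac{\Psi^4}{4\|\boldsymbol\Theta\boldsymbol\Theta^\dagger\|_F^2}.$$
Markov's inequality gives the first claim, and Jensen's inequality gives $\mathbb E\nu\ge c\Psi/r^2$.

Moving one of the $2\Psi$ independent antennas changes $\boldsymbol\Theta$ by a matrix of rank at most one, and hence changes $\nu$ by at most one. The bounded differences inequality [17] gives $\mathbb P(\nu\le\mathbb E\nu-y)\le e^{-y^2/\Psi}$. Taking $y=\mathbb E\nu/2$ proves the second claim. ∎

## References

[1] H. S. Dhillon and G. Caire, "Wireless backhaul networks: Capacity bound, scalability analysis and design guidelines," arXiv:1406.2738, 2014.

[2] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, 2000.

[3] M. Franceschetti, O. Dousse, D. Tse, and P. Thiran, "Closing the gap in the capacity of wireless networks via percolation theory," *IEEE Trans. Inf. Theory*, 2007.

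[4] L.-L. Xie and P. R. Kumar, "A network information theory for wireless communication: Scaling laws and optimal operation," *IEEE Trans. Inf. Theory*, 2004.

[5] S. Ahmad, A. Jovičić, and P. Viswanath, "On outer bounds to the capacity region of wireless networks," *IEEE Trans. Inf. Theory*, 2006.

[6] L.-L. Xie and P. R. Kumar, "On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks," *IEEE Trans. Inf. Theory*, 2006.

[7] A. Özgür, O. Lévêque, and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, 2007.

[8] M. Franceschetti, M. D. Migliore, and P. Minero, "The capacity of wireless networks: Information-theoretic and physical limits," *IEEE Trans. Inf. Theory*, 2009.

[9] S.-H. Lee and S.-Y. Chung, "Capacity scaling of wireless ad hoc networks: Shannon meets Maxwell," *IEEE Trans. Inf. Theory*, 2012.

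[10] A. Özgür, O. Lévêque, and D. Tse, "Spatial degrees of freedom of large distributed MIMO systems and wireless ad hoc networks," *IEEE J. Sel. Areas Commun.*, 2013.

[11] M. Franceschetti, "A note on Lévêque and Telatar's upper bound on the capacity of wireless ad hoc networks," *IEEE Trans. Inf. Theory*, 2007.

[12] S.-W. Jeon, C.-Y. Wang, and M. Gastpar, "Approximate ergodic capacity of a class of fading 2-user 2-hop networks," arXiv:1210.2182, 2012.

[13] L. G. Valiant and G. J. Brebner, "Universal schemes for parallel communication," *Proc. ACM STOC*, 1981.

[14] S. Haddad and O. Lévêque, "Communication tradeoffs in wireless networks," arXiv:1601.06405, 2016.

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[16] E. M. Stein, *Harmonic Analysis*. Princeton University Press, 1993.

[17] C. McDiarmid, "On the method of bounded differences," *Surveys in Combinatorics*, 1989.
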